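# Regularity in one direction for the Navier–Stokes and MHD equations: the remaining critical exponents and the BMO endpoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a solution of the three-dimensional Navier–Stokes equations is regular if $\partial_3u\in L^q_tL^p_x$ with $2/q+3/p=2$ and $3<p\le\infty$. This criterion was known for $3/2<p\le 6$, so it now holds for all $3/2<p\le\infty$. This answers a question of Kukavica and Ożański. At the endpoint, $\partial_3u\in L^1_t\mathrm{BMO}_x$ suffices. The proof also applies to the MHD system.

## 1. Introduction

Consider on $\mathbb R^3$, with $\nu,\eta>0$, the system

$$
\begin{aligned}
\partial_tu-\nu\Delta u+u\cdot\nabla u-b\cdot\nabla b+\nabla\pi&=0,\\
\partial_tb-\eta\Delta b+u\cdot\nabla b-b\cdot\nabla u&=0,\qquad \operatorname{div}u=\operatorname{div}b=0.
\end{aligned}\tag{1}
$$

The case $b=0$ is the Navier–Stokes system. Its solutions are regular if $\nabla u\in L^q_tL^p_x$ with $2/q+3/p=2$ and $3/2<p\le\infty$ [1, 2], or if $\nabla u\in L^1_t\mathrm{BMO}_x$ [10]. The *one-direction problem* asks whether a single derivative suffices:

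$$
\partial_3u\in L^q(0,T;L^p(\mathbb R^3)),\qquad \frac2q+\frac3p=2. \tag{2}
$$

### Previous results

- Kukavica and Ziane [12] proved regularity under (2) for $9/4\le p\le3$. Cao [3] and others enlarged this range. The best range known to me is $3/2<p\le6$, due to Chen, Fang and Zhang [6].
- Chen, Le and Qian [7] reached all $3/2<p<\infty$, but with $L^q$ replaced by the smaller Lorentz space $L^{q,1}$. They note that their method fails at $p=\infty$, where they need a time exponent greater than $1$.
- Kukavica and Ożański [11] reached the same range under a logarithmic Morrey-type condition in time. They state the Lebesgue criterion (2), without restriction on $p$, as an open problem.
- Miller [13] treats all $3/2<p\le\infty$, but for the different quantity $\partial_3u+\nabla u_3$.

For MHD, Cao and Wu [4] give a criterion on $\partial_3u$ alone, at exponents that are not scale invariant.

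### New results

For $0\le\sigma<1$, define the Campanato seminorm

$$
[f]_\sigma=\sup_{B=B(x,R)}R^\sigma\Big(\frac1{|B|}\int_B|f-f_B|^2\Big)^{1/2},
$$

where $f_B$ is the mean of $f$ on $B$. Then $[f]_0$ is equivalent to the BMO norm, and $[f]_{3/p}\lesssim\|f\|_{L^p}$ for $3<p\le\infty$. For $3<p<\infty$ the same bound holds with weak $L^p$.

Write $v=(u,b)$. Divergence-free $H^1$ data generate a unique maximal strong solution on an interval $[0,T^*)$. It belongs to $C^1((0,T^*);H^m)$ for every $m$, and $\|\nabla v(t)\|_2$ is unbounded as $t\uparrow T^*$ if $T^*<\infty$ (see [14]).

**Theorem 1.** *Let $0\le\sigma<1$ and $q=2/(2-\sigma)$. If $v$ is a maximal strong solution of (1) with $T^*<\infty$, then for every $t_0\in(0,T^*)$,*

$$
\int_{t_0}^{T^*}[\partial_3v(t)]_\sigma^{\,q}\,dt=\infty .
$$

**Corollary 2.** *Let $u$ be a Leray–Hopf solution of the Navier–Stokes equations with $u_0\in H^1$. Suppose that (2) holds for some $3/2<p\le\infty$, or that $\partial_3u\in L^1(0,T;\mathrm{BMO})$. Then $u$ is regular on $(0,T]$.*

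By weak–strong uniqueness, the BMO case and the cases $p>3$ follow from Theorem 1 with $b=0$. The cases $3/2<p\le3$ are contained in [6, Theorem 1.1], which is this statement for $3/2<p\le6$.

The new cases are $6<p\le\infty$, the BMO endpoint, the Campanato refinement, and their MHD versions. In the MHD versions the hypothesis concerns both $\partial_3u$ and $\partial_3b$. No claim is made about $p=3/2$.

### The method

A related argument is Yamazaki's treatment [15] of a different criterion, involving $u_3$ and the vertical vorticity $\omega_3$. He first uses the cancellations among the horizontal nonlinear terms. In what remains he inserts the identity

$$
u_h=\nabla_h^\perp\Delta_h^{-1}\omega_3-\nabla_h\Delta_h^{-1}\partial_3u_3, \tag{3}
$$

used earlier by Chemin and Zhang [8]. He then integrates by parts in $x_3$ and estimates plane by plane.

Identity (3) says that on each horizontal plane the flow is a planar incompressible flow plus a term carrying $\partial_3$. We use a frequency-localized splitting of similar form (Lemma 5). We apply it to the energy *on a single plane*, which is scale invariant.

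Energies localized in $x_3$ were used by Chae and Wolf [5] and in [7, 11], with a backward heat kernel as the weight. The new ingredient here is to average frequency $2^j$ over its own thickness $2^{-j}$, independent of time. The planar nonlinearity then cancels up to errors that are linear in $\partial_3v$ or are absorbed by the dissipation. Summing the errors costs one logarithm, which is harmless for the same reason as in [1].

## 2. Preliminaries

Implicit constants depend only on $\sigma,\nu,\eta$ and fixed cutoff functions, unless stated otherwise. Write $x=(y,s)\in\mathbb R^2\times\mathbb R$ and

$$
\|f\|_{(s)}=\|f(\cdot,s)\|_{L^2(\mathbb R^2)}.
$$

### The nonlinearity

For $\alpha=1,2,3$, let $Q_\alpha$ be the symmetric bilinear map on $\mathbb R^6$ with

$$
Q_\alpha(v,v)=(u_\alpha u-b_\alpha b,\ u_\alpha b-b_\alpha u).
$$

Let $\mathbb P$ be the Leray projection, acting on each of the two fields. Then (1) reads

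$$
\partial_tv-(\nu\Delta u,\eta\Delta b)=-\mathbb P\sum_\alpha\partial_\alpha Q_\alpha(v,v).
$$

For $\mathbb R^6$-valued fields on $\mathbb R^3$ and on $\mathbb R^2$ respectively, put

$$
\tau(\varphi;a,a')=\sum_{\alpha=1}^3\int_{\mathbb R^3}\partial_\alpha\varphi\cdot Q_\alpha(a,a'),\qquad
\bar\tau(\Phi;A,A')=\sum_{\alpha=1}^2\int_{\mathbb R^2}\partial_\alpha\Phi\cdot Q_\alpha(A,A').
$$

For a field $V=(u,b)$ on $\mathbb R^2$, let $dV=(\operatorname{div}_hu_h,\operatorname{div}_hb_h)$. Integration by parts gives

$$
\bar\tau(V;V,V)=\int_{\mathbb R^2}\Big(-\tfrac12|V|^2\operatorname{div}_hu_h+(u\cdot b)\operatorname{div}_hb_h\Big).
$$

Polarizing this identity gives the planar cancellation

$$
\begin{aligned}
&|\bar\tau(V_1;V_2,V_3)+\bar\tau(V_2;V_1,V_3)+\bar\tau(V_3;V_1,V_2)|\\
&\qquad\lesssim\int_{\mathbb R^2}\big(|dV_1||V_2||V_3|+|V_1||dV_2||V_3|+|V_1||V_2||dV_3|\big).
\end{aligned}\tag{4}
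$$

### Frequency decomposition

Fix a real, smooth, radial $\psi$, supported in $\{1/2\le|\xi|\le2\}\subset\mathbb R^3$, with $\sum_{j\in\mathbb Z}\psi(2^{-j}\xi)^2=1$ for $\xi\ne0$. Let $\Delta_j$ be the Fourier multiplier with symbol $\psi(2^{-j}\xi)$. Set

$$
v_j=\Delta_jv,\qquad a_j=\Delta_j^2v,\qquad g=[\partial_3v]_\sigma,\qquad G_j=2^{\sigma j}g .
$$

Then $v=\sum_j a_j$. The kernel of $\Delta_j\mathbb P$ is $K_j=2^{3j}K(2^j\cdot)$, with $K$ a Schwartz matrix function, and $a_j=K_j*v_j$.

The hypothesis on $\partial_3v$ enters only through the following standard estimates.

**Lemma 3.** *For every $i\in\mathbb Z$ and every cube $I$ of side $2^{-i}$,*

$$
\|\partial_3v_i\|_\infty+\|\partial_3a_i\|_\infty\lesssim G_i,\qquad
\int_I\sum_{j\ge i}|\partial_3a_j|^2\lesssim G_i^2|I|.
$$

*Proof.* Let $f=\partial_3v$, and let $B$ be the ball of radius $2^{2-i}$ concentric with $I$. Comparing means on successive balls shows that the root mean square of $f-f_B$ on $2^mB$ is $\lesssim(1+m)G_i$ for $m\ge0$.

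The kernels of $\Delta_j$ and $\Delta_j^2$ have mean zero, so we may replace $f$ by $f-f_B$. Their rapid decay gives the first estimate on $I$, and hence everywhere.

In the second estimate, the part $(f-f_B)1_B$ contributes $\lesssim G_i^2|I|$ by Plancherel's theorem. For the other part, rapid decay gives $|\Delta_j^2((f-f_B)1_{B^c})|\lesssim2^{i-j}G_i$ on $I$, and this is square summable over $j\ge i$. ∎

## 3. The energy on a plane

Let $w(s)=c(1+s^2)^{-4}$ with $\int w=1$. Put $w_j(s)=\kappa2^jw(\kappa2^js)$, where $0<\kappa\le1$ is fixed below. Uniformly in $\kappa$,

$$
w_j(s+h)\lesssim(1+2^j|h|)^8w_j(s),\qquad |w_j''|\lesssim\kappa^24^jw_j. \tag{5}
$$

For a height $z\in\mathbb R$ and $0\le\varepsilon\le1$, define

$$
U_j(z)^2=\int_{\mathbb R^3}w_j(s-z)|v_j|^2\,dx,\qquad
E_\varepsilon(z)=\sum_j4^{\varepsilon j}U_j(z)^2,\qquad
N_\varepsilon=\sup_zE_\varepsilon(z).
$$

We have $U_j(z)^2\lesssim2^j\|v_j\|_2^2$. Hence, for $0<t<T^*$, the series $E_\varepsilon(z)$ can be differentiated termwise in $t$, and $N_\varepsilon$ is finite and continuous in $t$.

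We can write $v_j=2^{-j}\tilde K_j*\nabla v_j$, where $\tilde K_j=2^{3j}\tilde K(2^j\cdot)$ and $\tilde K$ is Schwartz. By Cauchy–Schwarz and (5),

$$
4^jU_j(z)^2\lesssim\int w_j(s-z)|\nabla v_j|^2\,dx,
$$

uniformly in $\kappa$. Now test the equation for $v_j$ with $w_j(s-z)v_j$. By (5), the term containing $w_j''$ is absorbed if $\kappa$ is small. Fix such a $\kappa$; constants may depend on it from now on. We obtain $c_0>0$ such that

$$
\tfrac12\partial_tU_j(z)^2+c_04^jU_j(z)^2\le\tau(\varphi_j;v,v),\qquad
\varphi_j=\Delta_j\mathbb P\big(w_j(s-z)v_j\big). \tag{6}
$$

The main estimate is the following.

**Proposition 4.** *There are $\delta\in(0,1)$ and $C$, depending only on $\sigma,\nu,\eta$, with the following property. Suppose that, at a given time, an integer $n\ge10$ and a number $\varepsilon$ satisfy*

$$
N_0^{1/2}\le\delta2^n,\qquad 0\le\varepsilon\le2^{-n}. \tag{7}
$$

*Then at that time, for every $z$,*

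$$
\partial_tE_\varepsilon(z)\le C\,n\,g^q\,N_\varepsilon .
$$

## 4. Proof of Proposition 4

By translation we may take $z=0$. Implicit constants are independent of $\delta,n,\varepsilon$. Abbreviate

$$
U_j=U_j(0),\qquad \mu_j=4^{\varepsilon j},\qquad W_j=2^{\varepsilon j}U_j,
$$

$$
M=N_0^{1/2},\qquad X=N_\varepsilon^{1/2},\qquad D=\sum_j4^jW_j^2 .
$$

Thus $\sum_jW_j^2\le X^2$, and we may assume $v\neq0$. By (6),

$$
\tfrac12\partial_tE_\varepsilon(0)+c_0D\le\mathcal T:=\sum_l\mu_l\,\tau(\varphi_l;v,v). \tag{8}
$$

### 4.1. Bounds on planes

Let $v_j^*=\rho_j*|v_j|$, where $\rho_j(h)=2^{3j}(1+2^j|h|)^{-20}$. The values of $v_j^*$ on any cube of side $2^{-j}$ are comparable to one another. By (5),

$$
|a_j|+2^{-j}|\nabla a_j|\lesssim v_j^*,\qquad
|\varphi_j|+2^{-j}|\nabla\varphi_j|\lesssim w_j(s)\,v_j^*. \tag{9}
$$

We also have $(v_j^*)^2\lesssim\rho_j*|v_j|^2$ and $\int\rho_j(y,s)\,dy\lesssim w_j(s)$. Together with (5) and the comparability on cubes, these give

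$$
\|v_j^*\|_{(s)}\lesssim U_j(s),\qquad
v_j^*(y,s)\lesssim2^jU_j(s)\le2^jM,\qquad
\int w_j(s)\|v_j^*\|_{(s)}^2\,ds\lesssim U_j^2. \tag{10}
$$

Since $w$ has a finite second moment, Cauchy–Schwarz yields the first of the following bounds. The second follows directly from (9) and (10):

$$
\int w_j(s)(1+2^j|s|)\|v_j^*\|_{(s)}\,ds\lesssim U_j,\qquad
\int\|\nabla\varphi_j(\cdot,s)\|_\infty\,ds\lesssim4^jM. \tag{11}
$$

Finally, $\varepsilon n\le1$. So for every $s$ and $k$,

$$
\sum_j\mu_j\|a_j\|_{(s)}^2\lesssim X^2,\qquad
2^{\varepsilon k}\sum_{k-n<i\le k}\|a_i\|_{(s)}\lesssim\sqrt n\,X. \tag{12}
$$

### 4.2. The planar part of each frequency

Define fields on $\mathbb R^2$ by

$$
A_j(y)=a_j(y,0),\qquad \Phi_j(y)=\int_{\mathbb R}\varphi_j(y,s)\,ds .
$$

The horizontal velocity part of $\Phi_j$ is $\nabla_h^\perp\Delta_h^{-1}$ applied to a frequency-localized vertical average of $\omega_3$. Thus $A_j=\Phi_j+(A_j-\Phi_j)$ resembles (3). As in (3), the second term is controlled by $\partial_3v$.

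**Lemma 5.** $\ \|\nabla_h(\Phi_j-A_j)\|_\infty+\|dA_j\|_\infty\lesssim G_j$.

*Proof.* Write $h=(h',h_3)$. Since $\int w_j=1$,

$$
(\Phi_j-A_j)(y)=\iint K_j(h)\,w_j(s)\,\big[v_j(y-h',s)-v_j(y-h',-h_3)\big]\,ds\,dh .
$$

By Lemma 3, the bracket is $O((|s|+|h_3|)G_j)$. Placing $\nabla_h$ on $K_j$ gives the first bound. Since both fields in $a_j$ are divergence free, $|dA_j|\le|\partial_3a_j(\cdot,0)|$. This gives the second. ∎

Because $\int\partial_3\varphi_l\,ds=0$, we have, for all indices $l,m,m'$,

$$
\tau(\varphi_l;a_m,a_{m'})-\bar\tau(A_l;A_m,A_{m'})
=F_l(a_m,a_{m'})+\bar\tau(\Phi_l-A_l;A_m,A_{m'}), \tag{13}
$$

where

$$
F_l(a,a')=\sum_{\alpha=1}^3\int_{\mathbb R^3}\partial_\alpha\varphi_l\cdot\big[Q_\alpha(a,a')(y,s)-Q_\alpha(a,a')(y,0)\big]\,dx .
$$

### 4.3. Organizing the sum

Insert $v=\sum a_m$ in $\mathcal T$. The resulting triple series converges absolutely, since $\|\nabla\varphi_l\|_2\lesssim4^l\|v_l\|_2$ and $\|a_m\|_4\lesssim2^{3m/4}\|v_m\|_2$. By the Fourier supports, a term vanishes unless its two largest indices differ by at most $3$. Therefore

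$$
\mathcal T=\sum_{i\le j\le k\le j+3}\gamma_{ijk}\big[\mu_i\tau(\varphi_i;a_j,a_k)+\mu_j\tau(\varphi_j;a_i,a_k)+\mu_k\tau(\varphi_k;a_i,a_j)\big]. \tag{14}
$$

Here $\gamma_{ijk}$ equals $2$, $1$ or $1/3$ according as there are three, two or one distinct indices. All triples below satisfy $i\le j\le k\le j+3$. Call a triple *near* if $k-i<n$, and *far* otherwise.

Put $\Gamma_k=\sum_{k-n<i\le k}G_i$ and

$$
R_1=\sum_k\min\big\{\sqrt n\,XG_kW_k,\ 2^n4^kX^2\big\},\qquad R_2=\sum_k\Gamma_kW_k^2 .
$$

Call a quantity *acceptable* if its absolute value is $\lesssim\delta D+R_1+R_2$. We will show that $\mathcal T$ is acceptable.

We first record a crude bound. Estimate the factor with index $i$ in $L^\infty$, and use (9), (10) and $w_j\approx w_k$. This shows that each of the five terms

$$
\tau(\varphi_j;a_i,a_k),\quad\tau(\varphi_k;a_i,a_j),\quad
\bar\tau(A_i;A_j,A_k),\quad\bar\tau(A_j;A_i,A_k),\quad\bar\tau(A_k;A_i,A_j),
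$$

after multiplication by $\mu_k$, has absolute value

$$
\lesssim M2^{i+k}W_jW_k. \tag{15}
$$

Any family of terms obeying (15) has the following two properties.

**(F)** Its sum over far triples is $\lesssim M2^{-n}D\le\delta D$, and so is acceptable.

**(N)** Suppose that, for each pair $(j,k)$, the sum of its absolute values over near triples $(i,j,k)$ is

$$
\lesssim\sqrt n\,XG_k(W_j+W_k)+\Gamma_kW_jW_k. \tag{16}
$$

Then its sum over all near triples is acceptable.

To verify (N), note that (15) and (7) bound the same sum over $i$ by a constant times $M4^kX^2\le2^n4^kX^2$. Take the minimum of this bound and (16). Since $G_j\approx G_k$ and $\Gamma_j\approx\Gamma_k$, summing over $(j,k)$ gives $\lesssim R_1+R_2$.

In the next two subsections we replace each $\tau$ in (14) by its planar counterpart $\bar\tau$, with an acceptable total error.

### 4.4. The test function has index $j$ or $k$

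Let $(l,m)$ be $(j,k)$ or $(k,j)$. The differences

$$
\mu_l\big[\tau(\varphi_l;a_i,a_m)-\bar\tau(A_l;A_i,A_m)\big]
$$

obey (15). By (F) and (N), it is enough to prove (16) for them. We use (13).

Write

$$
Q_\alpha(a_i,a_m)-Q_\alpha(A_i,A_m)=Q_\alpha(a_i,a_m-A_m)+Q_\alpha(a_i-A_i,A_m).
$$

By Lemma 3, the norm $\|\cdot\|_{(s)}$ of this expression is

$$
\lesssim|s|\big(G_k\|a_i\|_{(s)}+G_iU_m\big).
$$

By (9) and (11), $\int|s|\,\|\nabla\varphi_l\|_{(s)}\,ds\lesssim U_l$. Sum over $i$ inside the $s$-integral and apply (12). This gives

$$
\mu_l\sum_{k-n<i\le j}|F_l(a_i,a_m)|\lesssim\sqrt n\,XG_kW_l+\Gamma_kW_jW_k .
$$

By Lemma 5 and (12) at $s=0$,

$$
\mu_l\sum_{k-n<i\le j}|\bar\tau(\Phi_l-A_l;A_i,A_m)|\lesssim\sqrt n\,XG_kW_m .
$$

These two estimates prove (16).

### 4.5. The test function has index $i$

We again use (13). By Lemma 5 and (9)–(11),

$$
\mu_i|\bar\tau(\Phi_i-A_i;A_j,A_k)|\lesssim\min\{G_i,4^iM\}\,W_jW_k .
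$$

These terms obey both (15) and (16), so their sum is acceptable.

It remains to estimate

$$
P_i=\mu_i\sum_{i\le j\le k\le j+3}|F_i(a_j,a_k)|,
$$

where $i$ is fixed. Put

$$
S=\Big(\sum_{j\ge i}|a_j|^2\Big)^{1/2},\qquad H=\Big(\sum_{j\ge i}|\partial_3a_j|^2\Big)^{1/2}.
$$

By (12), $\|S\|_{(s)}\lesssim2^{-\varepsilon i}X$ for every $s$. Since $\sum_{j,k}|Q_\alpha(a_j,a_k)|\lesssim S^2$, the second bound in (11) gives

$$
P_i\lesssim4^iMX^2\le2^n4^iX^2. \tag{17}
$$

We also have $\sum_{j,k}|\partial_3Q_\alpha(a_j,a_k)|\lesssim SH$. With $\ell=|s|+2^{-i}$, the fundamental theorem of calculus and (9) give

$$
P_i\lesssim\mu_i2^i\int w_i(s)\Big(\int_{\mathbb R^2}\int_{-\ell}^{\ell}v_i^*(y,s)\,(SH)(y,s')\,ds'\,dy\Big)ds .
$$

Fix $s$ and tile $\mathbb R^2$ by squares of side $2^{-i}$. On each square, $v_i^*(\cdot,s)$ is comparable to a constant. The product of a square with $[-\ell,\ell]$ is covered by $O(2^i\ell)$ cubes of side $2^{-i}$. Lemma 3 therefore gives

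$$
\int_{\mathbb R^2}\int_{-\ell}^{\ell}v_i^*(y,s)^2H(y,s')^2\,ds'\,dy\lesssim\ell\,G_i^2\|v_i^*\|_{(s)}^2 .
$$

The integral of $S^2$ over the same slab is $\lesssim\ell\,4^{-\varepsilon i}X^2$. By Cauchy–Schwarz and (11),

$$
P_i\lesssim2^{\varepsilon i}XG_i\int w_i(s)(1+2^i|s|)\|v_i^*\|_{(s)}\,ds\lesssim XG_iW_i. \tag{18}
$$

Estimates (17) and (18) show that $\sum_iP_i\lesssim R_1$.

### 4.6. The planar sum

Up to an acceptable error, $\mathcal T$ now equals

$$
\sum_{i\le j\le k\le j+3}\gamma_{ijk}\big[\mu_i\bar\tau(A_i;A_j,A_k)+\mu_j\bar\tau(A_j;A_i,A_k)+\mu_k\bar\tau(A_k;A_i,A_j)\big].
$$

For $l\in\{i,j\}$ we have $0\le\mu_k-\mu_l\le2\varepsilon(k-i)\mu_k$. By (15) and (7), replacing $\mu_i$ and $\mu_j$ by $\mu_k$ costs

$$
\lesssim\varepsilon M\sum_{i\le j\le k\le j+3}(k-i)2^{i+k}W_jW_k\lesssim\varepsilon MD\le\delta D .
$$

After this replacement the bracket still obeys (15). By the cancellation (4) and Lemma 5, it is also

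$$
\lesssim\mu_k\big[G_iU_jU_k+G_k\|a_i\|_{(0)}(U_j+U_k)\big].
$$

Summing over $k-n<i\le j$ and using (12) gives (16). By (F) and (N), the planar sum is acceptable. We have proved

$$
|\mathcal T|\lesssim\delta D+R_1+R_2. \tag{19}
$$

### 4.7. Summing the errors

We claim that

$$
R_1+R_2\le\delta D+C_\delta\,n\,g^qX^2. \tag{20}
$$

We may assume $g>0$.

*Case $0<\sigma<1$.* Here $\Gamma_k\lesssim G_k$ and $W_k\le\min\{X,2^{-k}D^{1/2}\}$. Splitting the sum where $2^k\approx D^{1/2}/X$ gives

$$
R_1+R_2\lesssim\sqrt n\,gX\sum_k2^{\sigma k}W_k\lesssim\sqrt n\,gX^{2-\sigma}D^{\sigma/2}.
$$

Young's inequality with exponents $q$ and $2/\sigma$ gives (20), because $n^{q/2}\le n$.

*Case $\sigma=0$.* Here $q=1$, $G_k=g$ and $R_2\le ngX^2$. Choose an integer $J$ with $4^J\le g<4^{J+1}$. In $R_1$, use the second entry of the minimum for $k\le J-n$, and the first entry otherwise. By Cauchy–Schwarz,

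$$
\begin{aligned}
R_1&\le\sum_{k\le J-n}2^n4^kX^2+\sqrt n\,gX\sum_{J-n<k\le J}W_k+\sqrt n\,gX\sum_{k>J}W_k\\
&\lesssim gX^2+ngX^2+\sqrt{ng}\,XD^{1/2}.
\end{aligned}
$$

Young's inequality again gives (20).

Combining (8), (19) and (20), we obtain

$$
\tfrac12\partial_tE_\varepsilon(0)+c_0D\le C_1\delta D+C'_\delta\,n\,g^qN_\varepsilon ,
$$

where $C_1$ is independent of $\delta$. Taking $\delta=\min\{1/2,c_0/C_1\}$ proves Proposition 4. ∎

## 5. Proof of Theorem 1

Suppose that $T^*<\infty$ and $\int_{t_0}^{T^*}g^q\,dt<\infty$.

**Step 1: a scale-invariant bound.** Put $Y=e+N_0$. At each time, apply Proposition 4 with $\varepsilon=0$ and the smallest $n\ge10$ satisfying (7). Then $n\lesssim\log Y$. Integrating in time and taking the supremum over $z$ gives

$$
Y(t)\le Y(t_0)+C\int_{t_0}^tg^q\,Y\log Y\,dt' .
$$

Let $Z(t)$ denote the right-hand side. Then $Z'\le Cg^qZ\log Z$, so

$$
\log Y(t)\le\log Y(t_0)\,\exp\Big(C\int_{t_0}^{T^*}g^q\,dt'\Big).
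$$

Hence $N_0$ is bounded on $[t_0,T^*)$.

**Step 2: a subcritical bound.** By Step 1, a single integer $n\ge10$ satisfies $N_0^{1/2}\le\delta2^n$ on all of $[t_0,T^*)$. Fix $\varepsilon=2^{-n}$. Proposition 4 gives

$$
N_\varepsilon(t)\le N_\varepsilon(t_0)+Cn\int_{t_0}^tg^qN_\varepsilon\,dt' .
$$

By Gronwall's inequality, $N_\varepsilon$ is bounded on $[t_0,T^*)$. By (9) and (10), there is therefore $L<\infty$ such that

$$
\|\nabla a_j(t)\|_\infty\le L\,2^{(2-\varepsilon)j}\qquad(j\in\mathbb Z,\ t_0\le t<T^*). \tag{21}
$$

**Step 3: the $H^1$ bound.** Differentiate (1) and test with $\nabla v$. The top-order transport terms cancel, which gives the standard inequality

$$
\tfrac12\frac d{dt}\|\nabla v\|_2^2+\min(\nu,\eta)\|\nabla^2v\|_2^2\le C\|\nabla v\|_3^3. \tag{22}
$$

Let $J\ge0$ be an integer. For the low frequencies, (21) gives

$$
\Big\|\sum_{j\le J}\nabla a_j\Big\|_3^3\lesssim L4^J\|\nabla v\|_2^2 .
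$$

For the high frequencies we use Hedberg's argument [9]. Let $\mathcal M$ be the Hardy–Littlewood maximal operator. For $j>J$,

$$
|\nabla a_j|\lesssim\min\big\{L2^{-\varepsilon J}4^j,\ 2^{-j}\mathcal M(\nabla^2v)\big\}.
$$

Summing the two geometric series gives

$$
\sum_{j>J}|\nabla a_j|\lesssim(L2^{-\varepsilon J})^{1/3}\,\mathcal M(\nabla^2v)^{2/3}.
$$

Since $\mathcal M$ is bounded on $L^2$, we conclude that

$$
\|\nabla v\|_3^3\lesssim L4^J\|\nabla v\|_2^2+L2^{-\varepsilon J}\|\nabla^2v\|_2^2 .
$$

Fix $J$ so large that the last term is absorbed in (22). Gronwall's inequality then bounds $\|\nabla v\|_2$ on $[t_0,T^*)$. This contradicts $T^*<\infty$ and proves Theorem 1. ∎
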